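\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}^2}
\newcommand{\eps}{\varepsilon}
\let\leq\leqslant
\let\geq\geqslant

\title{$L^4$ norm of spectral projectors on the Euclidean disk:\\ a short proof by plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_{\lambda,\delta}$ project onto the Dirichlet eigenfunctions of the unit disk with frequency in $[\lambda-\delta,\lambda+\delta]$. Chabert proved that, once the directions tangent to the boundary are removed by a microlocal cutoff, its $L^2\to L^4$ norm is $O((\lambda\delta)^{1/8}\ln(\lambda)^{1/4})$ for $\lambda^{-1/3+\eta}\leq\delta\leq1$. We give a short proof of this theorem. We write a spectral cluster as a superposition of plane waves and apply Plancherel's theorem to its square, which leaves only an elementary count of pairs of nearby angular momenta. The proof needs no analysis of caustics and no remainder estimate in the Weyl law. It gives the same bound for all $\lambda^{-1}\leq\delta\leq1$.
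\end{abstract}

\section{Introduction}

Let $\Delta$ be the Dirichlet Laplacian on the unit disk $\D\subset\R^2$. Given a frequency $\lambda\geq1$ and a bandwidth $0\leq\delta\leq1$, consider the \textit{spectral projector}
\[P_{\lambda,\delta}:=1_{[\lambda-\delta,\lambda+\delta]}(\sqrt{-\Delta}).\]
On a closed surface, the analogous operator with $\delta=1$ maps $L^2$ to $L^4$ with norm $O(\lambda^{1/8})$ \cite{Sog}. How much is gained by shrinking $\delta$ depends on the surface, see the survey \cite{Ger}. For the disk, Chabert \cite[Theorem 1]{Cha} recently obtained a gain of $\delta^{1/8}$, up to a logarithm. The purpose of this article is to give a simpler proof of her theorem.

\subsection{Main result}

Write $\Theta(x,\xi):=x_1\xi_2-x_2\xi_1$ for the \textit{angular momentum}, and fix $0<\eps\leq1$. By a \textit{microlocalizer} inside the cone
\[\Gamma_\eps:=\{(x,\xi)\in T^*\D\ :\ |\Theta(x,\xi)|\leq(1-\eps/2)|\xi|\}\]
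we mean a pseudodifferential operator $\chi(x,D)$ whose symbol belongs to the usual class $S^0(\R^2\times\R^2)$ and vanishes on $T^*\D\setminus\Gamma_\eps$ for $|\xi|\geq1$. It acts on $L^2(\D)$ through extension by zero and restriction. The symbol need not vanish near $\partial\D$.

\begin{theorem}\label{main}
Let $\chi(x,D)$ be a microlocalizer inside $\Gamma_\eps$. For all $\lambda\geq1$ and $0\leq\delta\leq1$,
\[\|P_{\lambda,\delta}\,\chi(x,D)\|_{L^2(\D)\to L^4(\D)}\lesssim_{\eps,\chi}(1+\lambda\delta)^{1/8}\ln(\lambda)^{1/4}.\]
In particular, this norm is $O(\lambda^{1/8}\delta^{1/8}\ln(\lambda)^{1/4})$ as soon as $\delta\geq\lambda^{-1}$.
\end{theorem}

We compare this statement with the original one.
\begin{itemize}
\item Theorem 1 of \cite{Cha} is the case $\delta\geq\lambda^{-1/3+\eta}$. We have spelled out two conventions which are tacit there. The bandwidth is at most $1$, and the cone is defined by $|\Theta|$, since whispering modes travel along the boundary in both directions.
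\item The proof is unchanged if an operator of order $-1$ is added to $\chi(x,D)$. Hence the choice of quantization is irrelevant.
\item The estimate on non-whispering modes which underlies the theorem, Proposition \ref{split}.i, is optimal for $\delta=\lambda^{-\kappa}$, $0<\kappa<1$, logarithm included. We check this in Appendix \ref{appopt}, which plays no part in the proof.
\item Our argument uses the flat metric. We do not treat the extension to other $S^1$-symmetric surfaces outlined in \cite{Cha}.
\end{itemize}

\subsection{Background}

On the square torus, Cooke \cite{Coo} and Zygmund \cite{Zyg} showed that normalized eigenfunctions are bounded in $L^4$, because a circle has at most two chords equal to a given nonzero vector. Bourgain, Burq and Zworski \cite[Proposition 2.4]{BBZ} extended this to the bound $(1+\lambda\delta)^{1/8}$ for spectral projectors, see also \cite{DG}. Lemma \ref{count} below is a variant of the Cooke--Zygmund argument.

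In the plane, the idea of estimating a superposition of plane waves in $L^4$ through the Fourier transform of its square goes back to Fefferman and Stein \cite{Fef}. It was developed by Carleson and Sj\"olin \cite{CS}, H\"ormander \cite{Hor73} and Zygmund \cite{Zyg}. Inequality \eqref{riesz} below is a form of this classical argument, and we claim no novelty for it. Local $L^4$ bounds by Riesz energies of this kind are studied for convex curves by Vergara \cite{Ver}.

On the disk, the whispering modes have $L^4$ norm of order $\lambda^{1/6}$, which is why a cutoff is needed, see \cite{Gri,SS}. Individual eigenfunctions are considered in \cite{Che}, and thin projectors from $L^2$ to $L^\infty$ in \cite{CCdV}. The only earlier proof of the $L^4$ bound that we know of is that of \cite{Cha}. It expands the fourth power of the norm into integrals of four Bessel functions, cuts each integral into three zones around a caustic, and estimates oscillatory integrals for twelve patterns of signs. The results are summed by means of a quadrilateral version of Jarn\'ik's lemma and of the improved Weyl law of \cite{CdV}.

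We keep three ideas from \cite{Cha}: the decomposition by angular momentum, the description of the spectrum by lattice points near a convex curve (see also \cite{CdV}), and the use of a trivial bound for angular momenta closer than $(\lambda\delta)^{1/2}$. No result of that paper is used.

\subsection{Outline of the proof}

In Section \ref{secnot}, we separate the whispering modes from the others. The angular momenta of the latter form a set $Z\subset\Z$ on which a certain convex function takes almost integer values.

A combination of these modes is a superposition of plane waves, with an angular density of the form $g(\alpha)=\sum_{n\in Z}b_ne^{in\alpha}$. In Section \ref{secplane}, we bound the $L^4$ norm of such a superposition in terms of the Fourier coefficients of $|g|^2$ \textit{of order less than $\lambda^{1/2}$}. This is where the simplification takes place. Plane waves have no caustics, and only angular momenta within $\lambda^{1/2}$ of each other remain coupled.

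In Section \ref{seccount}, we count the pairs in $Z$ with a given difference. At the scale $\lambda^{1/2}$, the mean value theorem is enough for this. Section \ref{secrem} verifies that the microlocalizer removes the whispering modes.

\section{Notations and first reductions}\label{secnot}

Implicit constants may depend on $\eps$ and $\chi$. We may assume that $\lambda$ is large. Indeed, for bounded $\lambda$ the range of $P_{\lambda,\delta}$ lies in a fixed finite dimensional space of bounded functions, and $P_{\lambda,\delta}=0$ for $\lambda\leq1.4$, the lowest frequency of the disk being larger than $2.4$. We set $\T:=\R/2\pi\Z$ and
\[\omega(\alpha):=(\cos\alpha,\sin\alpha),\qquad M:=\lceil\lambda^{1/2}\rceil,\qquad Q:=(1+\lambda\delta)^{1/2}.\]

The Bessel functions are $J_n(t):=\frac1{2\pi}\int_\T e^{i(t\sin\alpha-n\alpha)}d\alpha$, for $n\in\Z$. Equivalently, if $x=r\omega(\theta)$,
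\begin{equation}\label{plane}
\int_\T e^{itx\cdot\omega(\alpha)}e^{in\alpha}\,d\alpha=2\pi i^nJ_n(tr)e^{in\theta}.
\end{equation}
The function $y=\sqrt t\,J_n(t)$ solves $y''+qy=0$, where $q=1-(n^2-\frac14)t^{-2}\leq\frac54$ for $t\geq1$. By Sturm comparison, its zeros in $[1,\infty)$ are more than $2$ apart. Hence $J_n$ has at most one zero in $[\lambda-\delta,\lambda+\delta]$. Let $\mathcal N$ be the set of $n\in\Z$ for which there is one, and call it $\lambda_n$. By separation of variables and the classical identity $\int_0^1J_n(\lambda_nr)^2r\,dr=\frac12J_n'(\lambda_n)^2$, the functions
\[\phi_n(r,\theta):=\frac{J_n(\lambda_nr)e^{in\theta}}{\sqrt\pi\,J_n'(\lambda_n)},\qquad n\in\mathcal N,\]
form an orthonormal basis of the range of $P_{\lambda,\delta}$. Note that $|n|=\|\partial_\theta\phi_n\|_{L^2}\leq\|\nabla\phi_n\|_{L^2}=\lambda_n\leq\lambda+1$. We split $\mathcal N$ into
\[Z:=\{n\in\mathcal N\ :\ |n|\leq(1-\eps/8)\lambda\},\qquad W:=\mathcal N\setminus Z,\]
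and we write accordingly $P_{\lambda,\delta}=P_Z+P_W$, a sum of two orthogonal projectors. Since $\chi(x,D)$ is bounded on $L^2$, Theorem \ref{main} reduces to the following two bounds.

\begin{proposition}\label{split}
For $\lambda$ large and $0\leq\delta\leq1$,

i. $\|P_Z\|_{L^2(\D)\to L^4(\D)}^4\lesssim Q\ln(\lambda)$;

ii. $\|P_W\,\chi(x,D)\|_{L^2(\D)\to L^4(\D)}\lesssim1$.
\end{proposition}

The only asymptotics we need for $J_n(t)$ are those of Debye, which hold far from the turning point $t=|n|$. Their derivation is recalled in Appendix \ref{appbessel}.

\begin{lemma}\label{debye}
Let $h(y,t):=\sqrt{t^2-y^2}-y\arccos(y/t)$ and $0<\sigma<1$. For $t\geq1$ and $n\in\Z$ with $|n|\leq(1-\sigma)t$,
\begin{align*}
J_n(t)&=\sqrt{2/\pi}\;(t^2-n^2)^{-1/4}\left[\cos\left(h(n,t)-\tfrac\pi4\right)+O_\sigma(t^{-1})\right],\\
J_n'(t)&=-\sqrt{2/\pi}\;t^{-1}(t^2-n^2)^{1/4}\left[\sin\left(h(n,t)-\tfrac\pi4\right)+O_\sigma(t^{-1})\right].
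\end{align*}
\end{lemma}

For $n\in Z$, the lemma applies at $t=\lambda_n$ with $\sigma=\eps/16$. As $J_n(\lambda_n)=0$, the cosine is $O(\lambda^{-1})$. The sine is then close to $\pm1$, so that
\begin{equation}\label{norm}
|J_n'(\lambda_n)|\simeq\lambda^{-1/2}\qquad(n\in Z).
\end{equation}
Also, $h(n,\lambda_n)/\pi+1/4$ is within $O(\lambda^{-1})$ of an integer. We have $\partial_th=\sqrt{1-y^2/t^2}\in[0,1]$, so replacing $\lambda_n$ by $\lambda$ changes this quantity by at most $\delta$. We also have $\partial_y^2h=(t^2-y^2)^{-1/2}$. Since $\delta+\lambda^{-1}=Q^2/\lambda$, the function $F(y):=h(y,\lambda)/\pi+1/4$ satisfies
\begin{equation}\label{lattice}
\operatorname{dist}(F(n),\Z)\lesssim\frac{Q^2}{\lambda}\quad\text{for }n\in Z,\qquad\quad F''(y)\simeq\frac1\lambda\quad\text{for }|y|\leq(1-\eps/8)\lambda.
\end{equation}

\section{Reduction to a problem on the circle}\label{secplane}

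For a bounded measurable function $f$ on $\T$ and a finitely supported sequence $b=(b_n)_{n\in\Z}$, define
\[Ef(x):=\lambda^{1/2}\int_\T e^{i\lambda x\cdot\omega(\alpha)}f(\alpha)\,d\alpha,\qquad\quad\mathcal E(b):=\sum_{|m|<M}\Big|\sum_nb_{n+m}\overline{b_n}\Big|^2.\]

\begin{lemma}\label{ext}
Let $g(\alpha)=\sum_nb_ne^{in\alpha}$. If $|f|\leq|g|$ on $\T$, then $\|Ef\|_{L^4(\D)}^4\lesssim\ln(\lambda)\,\mathcal E(b)$.
\end{lemma}

\begin{proof}
Let $K$ be the $2\pi$-periodic function equal to $(|t|+1/M)^{-1}$ for $|t|\leq\pi$. We first show that
\begin{equation}\label{riesz}
\|Ef\|_{L^4(\D)}^4\lesssim\iint_{\T^2}K(\alpha-\beta)|g(\alpha)|^2|g(\beta)|^2\,d\alpha\,d\beta.
\end{equation}
Cutting $f$ into four pieces, we may assume that it is supported in an interval $A$ of length $\pi/2$. Fix a Schwartz function $\psi$ on $\R^2$ such that $|\psi|\geq1$ on $\D$ and $\widehat\psi$ is supported in the unit ball. The Fourier transform of $\psi\,(Ef)^2$ is
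\[H(\xi)=\lambda\iint_{S_\xi}\widehat\psi\big(\xi-\lambda\omega(\alpha)-\lambda\omega(\beta)\big)f(\alpha)f(\beta)\,d\alpha\,d\beta,\]
where $S_\xi:=\{(\alpha,\beta)\in A^2:|\xi-\lambda\omega(\alpha)-\lambda\omega(\beta)|\leq1\}$. In the variables $\gamma=(\alpha+\beta)/2\in A$ and $t=\alpha-\beta\in[-\frac\pi2,\frac\pi2]$,
\[\omega(\alpha)+\omega(\beta)=2\cos(t/2)\,\omega(\gamma).\]
On $S_\xi$, this vector has length at least $\sqrt2$ and stays in a ball of radius $1/\lambda$. Its direction confines $\gamma$ to an interval of length $O(1/\lambda)$. Its length confines $t^2$ to an interval of length $O(1/\lambda)$, because the derivative of $s\mapsto\cos(\sqrt s/2)$ is bounded away from zero on $[0,\pi^2/4]$. So $t$ ranges in a set $T$ with $\int_T|t|\,dt\lesssim\lambda^{-1}$ and $|T|\lesssim\lambda^{-1/2}$, and
\[\iint_{S_\xi}\frac{d\alpha\,d\beta}{K(\alpha-\beta)}\lesssim\frac1\lambda\int_T\Big(|t|+\frac1M\Big)dt\lesssim\lambda^{-2}.\]
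The Cauchy--Schwarz inequality now gives
\[|H(\xi)|^2\lesssim\iint_{S_\xi}K(\alpha-\beta)|g(\alpha)|^2|g(\beta)|^2\,d\alpha\,d\beta.\]
A given pair $(\alpha,\beta)\in A^2$ belongs to $S_\xi$ for a set of $\xi$ of area $\pi$. Integrating in $\xi$ and using Plancherel's theorem, we obtain \eqref{riesz}.

Next, we majorize $K$ by a trigonometric polynomial. The Fej\'er kernel $\Phi(s):=\sum_{|m|<M}(1-|m|/M)\cos(ms)$ is nonnegative. For $|s|\leq1/M$, we have $\Phi(s)\geq M/2$ and $K(t-s)\geq K(t)/2$. Therefore
\[K(t)\leq2\int_\T K(t-s)\Phi(s)\,ds=\sum_{|m|<M}k_me^{imt},\qquad\text{where }|k_m|\leq2\|K\|_{L^1(\T)}\lesssim\ln(\lambda).\]
We insert this into \eqref{riesz}, and conclude with the identity
\[\iint_{\T^2}e^{im(\alpha-\beta)}|g(\alpha)|^2|g(\beta)|^2\,d\alpha\,d\beta=4\pi^2\Big|\sum_nb_{n+m}\overline{b_n}\Big|^2.\qedhere\]
\end{proof}

\section{Analysis of the leading term: convexity and counting}\label{seccount}

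\subsection{Counting estimate}

\begin{lemma}\label{count}
If $b$ is supported in $Z$, then $\mathcal E(b)\lesssim Q\|b\|_{\ell^2}^4$.
\end{lemma}

\begin{proof}
We claim that, for $1\leq m<M$ and any interval $I$ of length $M$,
\begin{equation}\label{pairs}
\#\{n\in I\ :\ n\in Z,\ n+m\in Z\}\lesssim1+Q^2/m.
\end{equation}
Consider $G(y):=F(y+m)-F(y)$ on the subinterval of $I$ where $|y|$ and $|y+m|$ are at most $(1-\eps/8)\lambda$. By \eqref{lattice}, $G'\simeq m/\lambda$, so the range of $G$ is an interval of length $O(M^2/\lambda)=O(1)$. If $n$ is counted in \eqref{pairs}, then $|G(n)-k|\lesssim Q^2/\lambda$ for some integer $k$, again by \eqref{lattice}. As $Q^2/\lambda\leq2$, only $O(1)$ values of $k$ can occur. For each of them, the lower bound on $G'$ confines $n$ to an interval of length $O(Q^2/m)$. This proves \eqref{pairs}.

Each term of $\mathcal E(b)$ is at most $\|b\|_{\ell^2}^4$, so those with $|m|\leq Q$ contribute $O(Q\|b\|_{\ell^2}^4)$. The terms $m$ and $-m$ being equal, it remains to treat $Q<m<M$, where the bound in \eqref{pairs} is $O(Q)$. For $l\in\Z$, let $I_l:=[lM,(l+1)M)$ and $B_l:=\sum_{n\in I_l\cup I_{l+1}}|b_n|^2$. By \eqref{pairs} and Cauchy--Schwarz,
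\[\sum_{Q<m<M}\Big|\sum_{n\in I_l}b_{n+m}\overline{b_n}\Big|^2\lesssim Q\sum_{Q<m<M}\ \sum_{n\in I_l}|b_{n+m}|^2|b_n|^2\leq QB_l^2.\]
We sum over $l$ by the triangle inequality in $\ell^2$:
\[\Big(\sum_{Q<m<M}\Big|\sum_nb_{n+m}\overline{b_n}\Big|^2\Big)^{1/2}\lesssim Q^{1/2}\sum_lB_l=2Q^{1/2}\|b\|_{\ell^2}^2.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{split}.i}

Let $u=\sum_{n\in Z}a_n\phi_n$ with $\sum|a_n|^2=1$. By \eqref{plane} and \eqref{norm}, for $x\in\D$,
\[u(x)=\lambda^{1/2}\sum_{n\in Z}b_n\int_\T e^{i\lambda_nx\cdot\omega(\alpha)}e^{in\alpha}\,d\alpha,\qquad\text{with }|b_n|\simeq|a_n|.\]
To replace the $\lambda_n$ by the single frequency $\lambda$, we expand $e^{i(\lambda_n-\lambda)x\cdot\omega(\alpha)}$ in powers of $x_1$ and $x_2$. This yields the uniformly convergent series
\[u(x)=\sum_{j,k\geq0}\frac{(ix_1)^j(ix_2)^k}{j!\,k!}\,Ef_{j,k}(x),\qquad f_{j,k}(\alpha):=\cos^j(\alpha)\sin^k(\alpha)\sum_{n\in Z}(\lambda_n-\lambda)^{j+k}b_ne^{in\alpha}.\]
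The sequence $((\lambda_n-\lambda)^{j+k}b_n)_n$ is supported in $Z$, and its $\ell^2$ norm is at most $\|b\|_{\ell^2}\lesssim1$, since $|\lambda_n-\lambda|\leq1$. Lemmas \ref{ext} and \ref{count} give $\|Ef_{j,k}\|_{L^4(\D)}\lesssim(Q\ln\lambda)^{1/4}$, uniformly in $j$ and $k$. As $|x_1|,|x_2|\leq1$ and $\sum_{j,k}1/(j!\,k!)=e^2$, we conclude that $\|u\|_{L^4(\D)}\lesssim(Q\ln\lambda)^{1/4}$.\qed

\section{Estimate of the remainder term}\label{secrem}

We now prove Proposition \ref{split}.ii. Ladyzhenskaya's inequality $\|w\|_{L^4}^2\lesssim\|w\|_{L^2}\|\nabla w\|_{L^2}$, valid for $w\in H^1_0(\D)$, shows that $\|P_W\|_{L^2\to L^4}\lesssim\lambda^{1/2}$. It is thus enough to prove that $\|P_W\chi(x,D)\|_{L^2\to L^2}\lesssim\lambda^{-1/2}$. By duality, this amounts to
\begin{equation}\label{dual}
\|\chi(x,D)^*v\|_{L^2(\D)}\lesssim\lambda^{-1/2}\qquad\text{for }v=\sum_{n\in W}a_n\phi_n,\quad\sum|a_n|^2=1,
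\end{equation}
where the $\phi_n$ are extended by zero to $\R^2$. We use two standard facts \cite[Section 18.1]{Hor}: an operator with symbol in $S^m$ is bounded from $H^m(\R^2)$ to $L^2(\R^2)$, and $\chi(x,D)^*-\overline\chi(x,D)$ has its symbol in $S^{-1}$. Let $\Lambda:=(1+\eps/4)\lambda$, and split $v=v_{\rm low}+v_{\rm high}$ by restricting $\widehat v$ to $|\xi|\leq\Lambda$ and to $|\xi|>\Lambda$. Then
\[\|\chi(x,D)^*v\|_{L^2(\D)}\lesssim\|v\|_{H^{-1}(\R^2)}+\|v_{\rm high}\|_{L^2(\R^2)}+\|\overline\chi(x,D)v_{\rm low}\|_{L^\infty(\D)},\]
and we bound the three terms in turn.

\medskip

i. On $\R^2$ we have $v=\partial_\theta w=\partial_{x_2}(x_1w)-\partial_{x_1}(x_2w)$, where $w:=\sum_{n\in W}a_n\phi_n/(in)$ vanishes outside the disk. Since $|n|\gtrsim\lambda$ on $W$, we get $\|v\|_{H^{-1}}\lesssim\|w\|_{L^2}\lesssim\lambda^{-1}$.

\medskip

ii. By rotation invariance, $\widehat{\phi_n}(\rho\omega(\alpha))=R_n(\rho)e^{in\alpha}$, with $|R_n|\leq\|\phi_n\|_{L^1}\leq\sqrt\pi$. On $\partial\D$, we have $\phi_n=0$ and $\partial_r\phi_n=\lambda_ne^{in\theta}/\sqrt\pi$. Green's formula for $\phi_n$ and $e^{-i\rho x_1}$ gives
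\[(\rho^2-\lambda_n^2)R_n(\rho)=\frac{\lambda_n}{\sqrt\pi}\int_\T e^{-i\rho\cos\theta}e^{in\theta}\,d\theta=2\sqrt\pi\,(-i)^n\lambda_nJ_n(\rho).\]
For $\rho\geq\Lambda$, we have $|n|\leq\lambda_n\leq(1-\eps/16)\rho$. Lemma \ref{debye} then yields $|J_n(\rho)|\lesssim\rho^{-1/2}$, hence $|R_n(\rho)|\lesssim\lambda\rho^{-5/2}$. By orthogonality of the $e^{in\alpha}$,
\[\|v_{\rm high}\|_{L^2}^2\lesssim\sum_{n\in W}|a_n|^2\int_\Lambda^\infty\lambda^2\rho^{-4}\,d\rho\lesssim\lambda^{-1}.\]

iii. For $x\in\D$,
\[\overline\chi(x,D)v_{\rm low}(x)=\frac1{4\pi^2}\sum_{n\in W}a_n\int_0^\Lambda R_n(\rho)\left(\int_\T e^{i(\rho x\cdot\omega(\alpha)+n\alpha)}\,\overline\chi(x,\rho\omega(\alpha))\,d\alpha\right)\rho\,d\rho.\]
The derivative in $\alpha$ of the phase is $n-\Theta(x,\rho\omega(\alpha))$. On the support of the amplitude, $|\Theta|\leq(1-\eps/2)\Lambda\leq(1-\eps/4)\lambda$, whereas $|n|>(1-\eps/8)\lambda$. This derivative is therefore at least $\eps\lambda/8$ in absolute value. The higher derivatives of the phase are $O(\lambda)$, and each derivative in $\alpha$ of the amplitude is $O(1)$ because $\chi\in S^0$. After three integrations by parts, the inner integral is $O(\lambda^{-3})$. Since $\sum|a_n|\leq(\#W)^{1/2}\lesssim\lambda^{1/2}$, the whole expression is $O(\lambda^{1/2}\Lambda^2\lambda^{-3})=O(\lambda^{-1/2})$.

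\medskip

This proves \eqref{dual}, and completes the proof of Proposition \ref{split} and of Theorem \ref{main}.\qed

\appendix

\section{Asymptotics of Bessel functions: proof of Lemma \ref{debye}}\label{appbessel}

Let $\mu=n/t\in[-1+\sigma,1-\sigma]$. Then $J_n(t)$ and $J_n'(t)$ are the integrals $\frac1{2\pi}\int_\T e^{it\varphi(\alpha)}a(\alpha)\,d\alpha$, with phase $\varphi(\alpha)=\sin\alpha-\mu\alpha$ and respective amplitudes $a=1$ and $a=i\sin\alpha$. The integrands are periodic, so no boundary terms arise. The critical points are $\pm\alpha_0$, where $\alpha_0=\arccos\mu$, and
\[t\varphi(\pm\alpha_0)=\pm h(n,t),\qquad\varphi''(\pm\alpha_0)=\mp\sqrt{1-\mu^2}.\]
They are separated and nondegenerate, uniformly for $\mu$ in the above compact interval. The stationary phase formula \cite[Theorems 7.7.1 and 7.7.5]{Hor} gives the value
\[(2\pi)^{-1/2}(t^2-n^2)^{-1/4}\sum_\pm a(\pm\alpha_0)\,e^{\pm i(h(n,t)-\pi/4)}+O_\sigma(t^{-3/2}).\]
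Both formulas follow, since $\sin\alpha_0=t^{-1}\sqrt{t^2-n^2}$.\qed

\section{Optimality of the bound on the leading term}\label{appopt}

We adapt Knapp's example. Fix $0<\kappa<1$, let $\lambda\in\pi(\N+\frac34)$ be large, and let $\delta=\lambda^{-\kappa}$. We show that
\[\|P_Z\|_{L^2(\D)\to L^4(D(0,1/2))}^4\gtrsim_\kappa(\lambda\delta)^{1/2}\ln(\lambda).\]
Let $N:=c(\lambda\delta)^{1/2}$, where $c>0$ is a small absolute constant, and let $S:=4\Z\cap[-N,N]$. For $|n|\leq t/2$, Taylor's formula gives $h(n,t)=t-n\pi/2+O(n^2/t)$. Hence, by Lemma \ref{debye},
\[J_n(t)=\sqrt{2/(\pi t)}\,\big[\cos(t-\tfrac\pi4)+O(N^2/t)\big]\qquad(n\in S,\ t\geq\lambda\delta/2).\]
At $t=\lambda\pm\delta$, the cosine takes opposite values of modulus $\sin\delta$, and the error is $O(c^2\delta)$. So $J_n$ vanishes between these two points, and $S\subset Z$.

Let $u:=\sum_{n\in S}\lambda_n^{1/2}J_n(\lambda_nr)e^{in\theta}$. Then $P_Zu=u$, and $\|u\|_{L^2(\D)}^2\simeq N$ by \eqref{norm}. For $\delta\leq r\leq1/2$ and $|\theta|\leq c/N$, every term of $u$ equals $\sqrt{2/(\pi r)}\,[\cos(\lambda r-\frac\pi4)+O(c+\delta)]$. Thus $|u|\gtrsim Nr^{-1/2}$ on the part of this sector where the cosine exceeds $1/2$. Since $\lambda\delta$ is large, integration gives $\|u\|_{L^4(D(0,1/2))}^4\gtrsim N^3\ln(1/\delta)$. Dividing by $\|u\|_{L^2}^4\simeq N^2$ proves the claim.\qed

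\begin{thebibliography}{CCdV25}

\bibitem[BBZ13]{BBZ} J. Bourgain, N. Burq and M. Zworski, \emph{Control for Schr\"odinger operators on 2-tori: rough potentials}, J. Eur. Math. Soc. 15 (2013), 1597--1628.

\bibitem[CS72]{CS} L. Carleson and P. Sj\"olin, \emph{Oscillatory integrals and a multiplier problem for the disc}, Studia Math. 44 (1972), 287--299.

\bibitem[Cha26]{Cha} A. Chabert, \emph{$L^4$ norm of spectral projectors on polynomially small frequency intervals for $S^1$-symmetric surfaces}, arXiv:2605.30679.

\bibitem[CCdV25]{CCdV} A. Chabert and Y. Colin de Verdi\`ere, \emph{On the $L^\infty$ norms of spectral projectors on shrinking intervals: the cases of some spheres of revolution and of the Euclidean disk}, arXiv:2510.17295.

\bibitem[Che26]{Che} H. Cheng, \emph{Exact $L^p$ growth rates of Laplace eigenfunctions on the unit disk}, arXiv:2606.02428.

\bibitem[CdV10]{CdV} Y. Colin de Verdi\`ere, \emph{On the remainder in the Weyl formula for the Euclidean disk}, S\'emin. Th\'eor. Spectr. G\'eom. 29 (2010--2011), 1--13.

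\bibitem[Coo71]{Coo} R. Cooke, \emph{A Cantor--Lebesgue theorem in two dimensions}, Proc. Amer. Math. Soc. 30 (1971), 547--550.

\bibitem[DG23]{DG} C. Demeter and P. Germain, \emph{$L^2$ to $L^p$ bounds for spectral projectors on the Euclidean two-dimensional torus}, arXiv:2306.14286.

\bibitem[Fef70]{Fef} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970), 9--36.

\bibitem[Ger23]{Ger} P. Germain, \emph{$L^2$ to $L^p$ bounds for spectral projectors on thin intervals in Riemannian manifolds}, arXiv:2306.16981.

\bibitem[Gri92]{Gri} D. Grieser, \emph{$L^p$ bounds for eigenfunctions and spectral projections of the Laplacian near concave boundaries}, Ph.D. thesis, UCLA, 1992.

\bibitem[H\"or73]{Hor73} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. 11 (1973), 1--11.

\bibitem[H\"or83]{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, vols. I and III, Springer, 1983 and 1985.

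\bibitem[SS07]{SS} H. F. Smith and C. D. Sogge, \emph{On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math. 198 (2007), 107--153.

\bibitem[Sog88]{Sog} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988), 123--138.

\bibitem[Ver26]{Ver} V. Vergara, \emph{Normal-direction energy and Fourier restriction for convex planar curves}, arXiv:2609.20643.

\bibitem[Zyg74]{Zyg} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
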